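\documentclass[12pt]{article}
\usepackage[a4paper, total={15cm, 21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}

\title{A Tits alternative for rational self-maps\\ of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Tits alternative for semigroups of endomorphisms of $\Ps^1$ was proved in \cite{BHPT24} and made uniform in \cite{Bea25}. We prove the alternative for dominant rational self-maps of $\Ps^n$ in characteristic zero, assuming only that one element of the semigroup has large topological degree: if such a semigroup is finitely generated, it has polynomial growth or contains a free semigroup of rank $2$. The same holds on rationally connected varieties, and on all varieties for cancellative semigroups. The proof replaces height functions with a ping-pong argument on a lattice of field extensions.
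\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $0$ and let $X$ be a smooth, projective, geometrically integral variety of dimension $n\geq1$ over $k$. The dominant rational self-maps of $X$ form a semigroup $\Rat(X)$. Call two elements of a semigroup \textit{independent} if they generate a free semigroup of rank $2$. Must a finitely generated subsemigroup of $\Rat(X)$ without independent pairs have \textit{polynomial growth}? That is, is the number of products of at most $r$ generators bounded by a polynomial in $r$?\bigskip

The answer is positive for semigroups of invertible matrices, by Okni\'nski and Salwa \cite{OS95}. Bell, Huang, Peng and Tucker \cite{BHPT24} proved it for $X=\Ps^1$ and asked about higher dimension. Beaumont \cite{Bea25} bounded the length of the independent pair in their theorem. Recently Zhang \cite[Theorem 1.7]{Zha26} settled the case of polynomial maps of $\mathbb{C}^2$ that extend to endomorphisms of $\Ps^2$. These three articles use canonical heights of polarized endomorphisms, together with the rigidity of maps sharing an equilibrium measure. The maps considered here may have indeterminacy points and contract divisors, and we use neither tool.\bigskip

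Fix a very ample divisor $H$. For $f\in\Rat(X)$ and $0\leq p\leq n$, let $\deg_p(f)=(f^*H)^p\cdot H^{n-p}$, computed on a resolution of $f$. The \textit{dynamical degrees} of $f$ are
\[\lambda_p(f):=\lim_{j\to\infty}\deg_p(f^j)^{1/j}.\]
The last one is the topological degree $d(f)$. Following \cite{Gue05}, we say that $f$ has \textit{large topological degree} if $\lambda_n(f)>\lambda_{n-1}(f)$. On $\Ps^1$ this just means $d(f)\geq2$. Examples in higher dimension include polarized endomorphisms, and monomial maps whose matrix has all its eigenvalues outside the closed unit disc. If $f$ has large topological degree, so does $f^j\circ g$ for any $g\in\Rat(X)$ and all large $j$.

Our main result is the following.

\begin{theorem}
\label{main}
Suppose that $X$ is geometrically rationally connected, for instance $X=\Ps^n$. Let $S$ be a finitely generated subsemigroup of $\Rat(X)$ containing a map of large topological degree. Then either $S$ has polynomial growth, or $S$ contains two independent elements.
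\end{theorem}

Nothing is required of the other generators, which may for instance be arbitrary Cremona transformations. For cancellative semigroups, no assumption on $X$ is needed.

\begin{theorem}
\label{canc}
Let $X$ be arbitrary, and let $S$ be a finitely generated cancellative subsemigroup of $\Rat(X)$ containing a map of large topological degree. Then either $S$ embeds in a virtually nilpotent group, or $S$ contains two independent elements.
\end{theorem}

Both proofs take place in the function field $F$ of the tower $\cdots\dashrightarrow X\dashrightarrow X$ defined by a well chosen $t\in S$. In Section \ref{seccov} we show that this tower contains only finitely many coverings of each degree. Its subfields then give rise to a lattice to which the ping-pong lemma of Section \ref{seclat} applies. In Section \ref{secaut} we deduce an alternative for groups of automorphisms of $F$. In Section \ref{secproof} we show that, in the absence of independent pairs, every element of $S$ agrees with an automorphism of $F$ on a fixed subfield of finite index in $k(X)$.

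\section{A ping-pong lemma for lattices}
\label{seclat}

\paragraph{Admissible groups.} Let $S$ be a semigroup without independent pairs, and let $a,b\in S$. There are distinct words $w,w'$ in $a,b$ with the same value. If $S$ is left cancellative, cancelling a common prefix gives $aS\cap bS\neq\varnothing$. In particular, if $S$ generates a group $\Gamma$, then $\Gamma=SS^{-1}$, and symmetrically $\Gamma=S^{-1}S$. Moreover, the words $w^iw'^{\,r-i}$, $0\leq i\leq r$, are pairwise distinct, so that
\begin{equation}
\label{many}
\text{arbitrarily many distinct words in $a,b$ have the same value.}
\end{equation}
We call a group \textit{admissible} if it is finitely generated and is generated, as a group, by a subsemigroup without independent pairs. The next lemma adapts a classical argument of Milnor \cite{Mil68}.

\begin{lemma}
\label{adm}
Let $\Gamma$ be an admissible group.
\begin{enumerate}
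\item[(a)] Quotients of $\Gamma$, subgroups of finite index, and groups mapping onto $\Gamma$ with finite kernel are admissible.
\item[(b)] The kernel of a homomorphism from $\Gamma$ onto a virtually nilpotent group is finitely generated.
\item[(c)] If $\Gamma$ is linear or virtually solvable, then it is virtually nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\langle a_1,\dots,a_m\rangle$ be a semigroup without independent pairs that generates $\Gamma$.

(a) The case of quotients is clear, and that of finite kernels follows from (\ref{many}). If $\Gamma'$ has finite index and $uv^{-1}\in\Gamma'$ with $u,v\in S$, choose $j\geq1$ with $v^j\in\Gamma'$ and write $uv^{-1}=(uv^{j-1})v^{-j}$. This shows that $S\cap\Gamma'$ generates $\Gamma'$.

(b) Let $\chi:\Gamma\to\R$ be a non-zero homomorphism. Replacing $S$ by $S^{-1}$ if necessary, pick $s\in S$ with $\chi(s)>0$. For large $j$, the elements $s,a_1s^j,\dots,a_ms^j$ generate $\Gamma$ and have positive image. Every element of $\Gamma$ is of the form $uv^{-1}$, with $u,v$ positive words in these generators. Hence $\{\chi\geq0\}$ is connected in the corresponding Cayley graph. By \cite[Theorem B1]{BNS87}, this connectedness for all $\chi$ implies that every subgroup containing $[\Gamma,\Gamma]$ is finitely generated.

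Now let $\Gamma\to Q$ be onto, with $Q$ virtually nilpotent. By (a) we may assume that $Q$ is torsion-free nilpotent, and we argue by induction on its Hirsch length. The abelian case has just been treated. Otherwise $Q$ maps onto $\Z^2$. Let $\pi:\Gamma\to\Z^2$ be the composition, and let $\Gamma_1=\pi^{-1}(\Z\pi(a_1\cdots a_m))$. This group is finitely generated. If $uv^{-1}\in\Gamma_1$ with $u,v\in S$, choose a word $w$ such that all the $a_i$ occur equally often in $vw$. Then $uw,vw\in S\cap\Gamma_1$, so $\Gamma_1$ is admissible. It contains the kernel, and its image in $Q$ has smaller Hirsch length.

(c) The linear case is \cite[Theorem 1]{OS95}. In the other case we may assume that $\Gamma$ is solvable. Let $A$ be the last non-trivial term of its derived series. By induction $\Gamma/A$ is virtually nilpotent, so $A$ is finitely generated by (b). Thus $\Gamma$ is polycyclic, hence linear by the Auslander--Swan theorem.
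\end{proof}

\paragraph{Lattices.} A \textit{$\Z$-lattice} is a non-empty poset $P$ in which any two elements have a meet $x\wedge y$ and a join $x\vee y$, together with an automorphism $x\mapsto x+1$, such that:
\begin{itemize}
\item $x\leq x+1$, and for all $x,y$ there is $j\in\Z$ with $x\leq y+j$;
\item for each $j\geq0$, the number $w_j(P):=\sup_x\#[x,x+j]$ is finite.
\end{itemize}
All intervals are then finite, so it is enough to check the existence of either meets or joins. Actions on $P$ are understood to preserve the order and commute with $x\mapsto x+1$. The model example is the set of $\Z_p$-lattices in $\Q_p^m$, with $x+1=p^{-1}x$. Lattices with such an action of $\Z$ were used by Haettel \cite{Hae21} to construct Helly graphs.

An \textit{ideal} is a non-empty subset of $P$ that is closed under joins and under passing to smaller elements. It is \textit{proper} if it differs from $P$. We identify $x\in P$ with the \textit{principal} ideal $\{y\;|\;y\leq x\}$. An ideal contained in a principal ideal is principal, so $x\wedge I\in P$ is defined for every ideal $I$. By subtracting integers from an element of $I\setminus J$, we see that
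\begin{equation}
\label{edge}
\text{if $I\not\subset J$, there is $y\in I$ with $y\in J+1$ and $y\notin J$.}
\end{equation}
Write $I\preceq J$ if $I\subset J+j$ for some $j$. The \textit{class} of $I$ consists of the ideals $J$ with $I\preceq J\preceq I$. The classes form a poset with meets, whose least element is the class of principal ideals.

Fix $o\in P$, and let $\mathcal I$ be the set of ideals containing $o$ but not $o+1$. It is closed in $\{0,1\}^P$, hence compact and metrizable. Each proper ideal has a unique translate in $\mathcal I$. A group acting on $P$ therefore acts on $\mathcal I$ by homeomorphisms, and we denote this action by $\gamma\cdot I$.

\begin{lemma}
\label{ideals}
\begin{enumerate}
\item[(a)] There are at most $w_j(P)$ ideals between $I$ and $I+j$.
\item[(b)] A chain of classes of proper ideals has at most $w_1(P)$ terms.
\item[(c)] For each ideal $I$, the set $\{J\in\mathcal I\;|\;I\preceq J\}$ is closed.
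\item[(d)] Principal ideals are isolated in $\mathcal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given finitely many such ideals, the map $J\mapsto z\wedge J$ separates them for $z$ large enough. It takes values in $[x,x+j]$, where $x=z\wedge I$.

(b) Let $I_1\prec\cdots\prec I_m$ be a strict chain. By descending induction on $i$, we translate $I_i$ so that it contains $z_{i+1},\dots,z_m$, and then use (\ref{edge}) to choose $z_i\in\bigcap_{j>i}I_j$ lying in $I_i+1$ but not in $I_i$. Let $J=\bigcap_jI_j$ and $J_i=(I_i+1)\cap\bigcap_{j\neq i}I_j$. Then $z_i\in J_j$ if and only if $i=j$. So the $J_i$ are $m$ distinct ideals between $J$ and $J+1$.

(c) In each of the finitely many sets $I\setminus I'$, where $I'$ is an ideal with $I-1\subset I'\subsetneq I$, choose an element. Let $o+e$ be an upper bound for these elements. If $J\in\mathcal I$ and $j$ is minimal with $I\subset J+j$, then $I\cap(J+j-1)$ is one of the $I'$. Hence $o+e\notin J+j-1$, and $j\leq e$. Our set is thus defined by the closed condition $I-e\subset J$.

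(d) By (\ref{edge}), an ideal that strictly contains $x$ meets the finite set $[x,x+1]\setminus\{x\}$.
\end{proof}

The first step below imitates the use of limits of minimal rank in the theory of products of matrices, due to Furstenberg and to Guivarc'h and Raugi.

\begin{proposition}
\label{pingpong}
If an admissible group $\Gamma$ acts on a $\Z$-lattice $P$, then $\Gamma$ has a subgroup $\Gamma'$ of finite index such that $[\Gamma',\Gamma']$ fixes a point of $P$.
\end{proposition}

\begin{proof}
We argue by induction on $w_1(P)$. If $w_1(P)=1$, then $P$ is a point. Otherwise, let $S$ be a semigroup without independent pairs that generates $\Gamma$, and let $\Omega$ be the closure of $S\cdot o$ in $\mathcal I$. If $\Omega$ is finite, it is $\Gamma$-invariant. A subgroup of finite index then acts on $o+\Z$ by translations, and we are done. Assume that $\Omega$ is infinite.

\paragraph{Step 1.} We show that the class of some proper non-principal ideal has a finite $\Gamma$-orbit. Suppose not. We will construct an independent pair in $S$.

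The \textit{rank} of a class is the largest length of a chain ending at it. Choose $B_1\in\Omega$ of maximal rank. It is not principal, by Lemma \ref{ideals}(d). So there is $a\in S$ such that $B_2=a\cdot B_1$ is not in the class of $B_1$. The sets $\Omega_\nu=\{J\in\Omega\;|\;B_\nu\preceq J\}$, $\nu=1,2$, are compact. By maximality of the rank, $\Omega_\nu$ is contained in the class of $B_\nu$. Hence $\Omega_1\cap\Omega_2=\varnothing$.

Write $B_1=\lim s_i\cdot o$ with $s_i\in S$. Let $\sigma_i$ be the composition of $s_i$ with the translation for which $\sigma_i(o)\in\mathcal I$, and let $p_i=\sigma_i^{-1}(o)$. Then $p_i\leq o$ and $p_i+1\not\leq o$. After extraction, for each $j\geq0$ the element $(p_i+j)\vee o$ of $[o,o+j]$ takes a constant value $q_j$ for large $i$. The increasing sequence $(q_j)$ generates an ideal $A$. It is not principal, since $q_{j+1}\not\leq o+j$.

We claim that there is $c\in S$ with $A\not\preceq cB_1$ and $A\not\preceq cB_2$. Consider the downward closed sets of proper classes that are generated by finitely many classes. They are stable under finite intersections. They satisfy the descending chain condition: at each strict inclusion, the list of the numbers of maximal elements of each rank, starting from the highest rank, decreases lexicographically. If the claim fails, one of these sets contains the classes of all the $c^{-1}A$, $c\in S$. Let $Z$ be the smallest one. For $s\in S$, the set $sZ$ also contains these classes, so $s^{-1}Z\subset Z$, and equality holds by the chain condition. Thus $\Gamma$ permutes the finitely many maximal elements of $Z$. One of them is not principal, contrary to our assumption. This proves the claim.

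No ideal $c\cdot J$ with $J\in\Omega_1\cup\Omega_2$ contains $A$. By compactness, there are an integer $j$ and disjoint neighborhoods $V_1,V_2$ of $\Omega_1,\Omega_2$ in $\Omega$ such that $q_j\notin c\cdot J$ for all $J\in V:=V_1\cup V_2$. For large $i$ and all $J\in V$ we get $p_i+j\notin c\cdot J$. So $\sigma_i(c\cdot J)$ contains $\sigma_i(o)$ but not $o+j$, and
\[\sigma_i(o)-j\in s_ic\cdot J.\]
Consequently, any limit point of a sequence $s_ic\cdot J_i$, with $J_i\in V$, contains $B_1-j$ and lies in $\Omega_1$. Since $a\cdot\Omega_1\subset\Omega_2$, for large $i$ the elements $u=s_ic$ and $v=as_ic$ satisfy $u\cdot V\subset V_1$ and $v\cdot V\subset V_2$. They act injectively, so they are independent.

\paragraph{Step 2.} After passing to a subgroup of finite index, $\Gamma$ preserves the class of a proper non-principal ideal $I$. We construct two smaller $\Z$-lattices on which it acts.

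The first one is the class $P_I$ of $I$, ordered by inclusion. It is a $\Z$-lattice by Lemma \ref{ideals}(a). For $J\in P_I$ and $z$ large, intersection with $z$ embeds $[J,J+1]$ in $[x,x+1]$, where $x=z\wedge J$. As $J$ is not contained in $z-1$, (\ref{edge}) gives $x\not\leq z-1$. So $x+1$ is not in the image, and $w_1(P_I)<w_1(P)$.

For $x\in P$, put $x_i=x\wedge(I-i)$. The second lattice is the poset $P^I$ associated with the preorder ``$x_i\leq y_i$ for all large $i$''. It depends only on the class of $I$, and it inherits from $P$ the meets and the actions of $\Z$ and $\Gamma$. For large $i$, the map $y\mapsto y_i$ embeds any finite subset of its interval $[x,x+j]$ in $[x_i,x_i+j]$. When $x\notin I-i$, (\ref{edge}) gives $x_i+1\notin I-i$, so $x_i+1$ is not in the image. Hence $P^I$ is a $\Z$-lattice and $w_1(P^I)<w_1(P)$.

By induction, there is $\Gamma'$ of finite index such that $N=[\Gamma',\Gamma']$ fixes some $J\in P_I$ and the image in $P^I$ of some $x\in P$. Each element of $N$ then fixes $x\wedge(J-i)$ for all large $i$. Since $N$ is finitely generated by Lemma \ref{adm}, it has a fixed point.
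\end{proof}

\section{Coverings of bounded degree}
\label{seccov}

Let $K=k(X)$. From now on we identify a map $f\in\Rat(X)$ with the endomorphism $f^*$ of $K$. Juxtaposition denotes the composition of field homomorphisms, so that $gf$ corresponds to the map $f\circ g$. This reversal affects neither growth nor independence. We have $d(f)=[K:f(K)]$.

\paragraph{Degrees.} We use two facts, for which we refer to \cite{DS05,DN11,Dan20}.
\begin{itemize}
\item[]\textbf{Submultiplicativity.} There is a constant $c_0$ such that $\deg_p(gf)\leq c_0\deg_p(f)\deg_p(g)$ for all $f,g$.
\item[]\textbf{Product formula.} Let $k\subset B\subset K$ be a subfield with $f(B)\subset B$. Define the relative dynamical degrees $\lambda_i(f|K/B)\geq1$ by computing degrees on the generic fiber over $B$. Then $\lambda_p(f)=\max_i\lambda_i(f|K/B)\,\lambda_{p-i}(f|B)$.
\end{itemize}
In particular, dynamical degrees do not change when $f$ is extended to a finite extension of $K$. Suppose that $f$ has large topological degree and maps each of the subfields $B\subset B'\subset K$ into itself, with $B'/B$ of transcendence degree $m\geq1$. Two applications of the product formula give
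\begin{equation}
\label{rel}
\lambda_m(f|B'/B)>\lambda_{m-1}(f|B'/B)\geq1.
\end{equation}

\paragraph{The branch mass.} The following estimate is an algebraic version of the count of bad inverse branches used to construct equilibrium measures, see \cite{BD01,Gue05}. We work over $\bar k$. Let $E$ be a prime divisor of $X$. The valuations $v$ lying over $E$ under $f$ have ramification indices $e_v$ and residue degrees $r_v$, with $\sum e_vr_v=d(f)$. Call $v$ \textit{regular} if $e_v=1$ and $v$ is a prime divisor of $X$. Set
\[b_f(E)=1-\sum_{v\text{ regular}}\frac{r_v}{d(f)},\qquad \beta(f)=\sum_Eb_f(E)\deg E,\]
where $\deg E=E\cdot H^{n-1}$. The last sum is finite. Choose $c\geq c_0$ such that $c(\deg E)H-E$ is nef for all $E$; this is possible because pseudoeffective classes of degree $1$ form a bounded set. Put
\[\theta(f)=c\,\deg_{n-1}(f)/d(f).\]
Then $\theta$ is submultiplicative, and $f$ has large topological degree if and only if $\theta(f^j)<1$ for some $j$.

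\begin{lemma}
\label{mass}
\begin{enumerate}
\item[(a)] $\beta(gf)\leq\beta(f)+\theta(f)\beta(g)$.
\item[(b)] Let $D\geq1$. The compositum of all the extensions of $f(K)$ of degree at most $D$ inside $K$ has degree over $f(K)$ bounded in terms of $(X,H)$, $D$ and an upper bound for $\beta(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $E'$ is regular over $E$ for $f$, and $v$ is regular over $E'$ for $g$, then $v$ is regular over $E$ for $f\circ g$. Therefore
\[b_{gf}(E)\leq b_f(E)+\sum_{E'\text{ regular over }E}\frac{r_{E'}}{d(f)}\,b_g(E').\]
The number $r_{E'}\deg E$ is the intersection of $(f^*H)^{n-1}$ with the strict transform of $E'$, so it is at most $c\deg(E')\deg_{n-1}(f)$. Multiply by $\deg E$ and sum over $E$.

(b) Extending scalars to $\bar k$ does not change the degrees of these extensions. If one of them is ramified over $E$, then $b_f(E)\geq1/D$. So they are all \'etale over the complement $U$ of a divisor of degree at most $D\beta(f)$. By Bertini's theorem, $\pi_1(U)$ is a quotient of the fundamental group of a general curve section of $U$, which has fixed genus and at most $D\beta(f)$ punctures. Hence $\pi_1(U)$ has a bounded number of open subgroups of index at most $D$.
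\end{proof}

\section{Automorphisms of the inversive closure}
\label{secaut}

The \textit{inversive closure} of $t\in\End(K)$ is the direct limit $F$ of $K\xrightarrow{t}K\xrightarrow{t}\cdots$. Thus $t$ extends to an automorphism of $F$, and
\[F=\bigcup_{j\geq0}K_j,\qquad K_j:=t^{-j}(K).\]

\begin{theorem}
\label{aut}
Suppose that $t$ has large topological degree. Then every admissible subgroup $\Gamma\subset\Aut(F/k)$ containing $t$ is virtually nilpotent.
\end{theorem}

The proof occupies this section. Replacing $F$ by $F\otimes_k\bar k$, we assume that $k$ is algebraically closed.

\begin{lemma}
\label{flat}
There is a normal subgroup $N\subset\Gamma$, with $\Gamma/N$ virtually abelian, such that the fields $\gamma(K)$, $\gamma\in N$, generate a finite extension of $K$.
\end{lemma}

\begin{proof}
Let $d=d(t)$. For a subfield $L\subset F$, let $L^+$ be the compositum of its extensions of degree at most $d$ in $F$, and let $L^{+j}$ denote the iterates of this operation. It is monotone and commutes with $\Aut(F)$. By Lemma \ref{mass}(a), $\beta$ is bounded on the powers of some iterate of $t$. As $K_j/K$ is isomorphic to $K/t^j(K)$, Lemma \ref{mass}(b) shows that $K^+\subset K_r$ for some $r$. Hence
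\[K_j\subset K^{+j}\subset K_{rj}.\]
Let $\mathcal F$ be the set of subfields $L$, finitely generated over $k$, with $\bigcup_jL^{+j}=F$. It contains $K$ and is stable under $\Gamma$ and under composita. Let $P$ be the poset associated with the following preorder on $\mathcal F\times\Z$:
\[(L,i)\leq(M,i')\quad\text{if}\quad L^{+(i+j)}\subset M^{+(i'+j)}\text{ for all large }j.\]
Set $(L,i)+1=(L,i+1)$. We check that $P$ is a $\Z$-lattice. The first axiom is clear. For $L\in\mathcal F$ we have $[L^{+j}:L]=O(d^{rj})$, so for each $\ell$ there are infinitely many $j$ with $[L^{+(j+\ell)}:L^{+j}]\leq d^{r\ell}$. A separable extension of degree $e$ has at most $2^e$ intermediate fields, so $w_\ell(P)\leq2^{d^{r\ell}}$. Finally, let $z,z'$ be upper bounds of $(L,i)$ and $(M,i')$. For large $j$, the element $(L^{+(i+j)}M^{+(i'+j)},-j)$ is an upper bound lying below both $z$ and $z'$. Since intervals are finite, joins exist.

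Apply Proposition \ref{pingpong}. We may take $\Gamma'$ normal. The group $N=[\Gamma',\Gamma']$ is finitely generated and fixes some $(L,i)$. It therefore preserves $L^{+j}$ for large $j$, and this field contains $K$.
\end{proof}

\paragraph{Reductions.} Since $t$ normalizes $N$, it maps the extension given by Lemma \ref{flat} into itself. We replace $K$ by this extension, which changes neither $F$ nor the dynamical degrees of $t$. Now $N$ preserves every $K_j$.

Consider the $\Gamma$-invariant subfields $C\supset k$ that are algebraically closed in $F$ and on which $\Gamma$ acts through a virtually nilpotent group. Choose one of maximal transcendence degree. We assume that $C\neq F$ and look for a contradiction. Replace $N$ by the kernel of its action on $C$. Then $\Gamma/N$ is virtually nilpotent, so $N$ is finitely generated.

Let $\bar C\subset\bar F$ be algebraic closures. Let $G$ be the group of automorphisms of $\bar F$ extending an element of $\Gamma$, and fix $\tau\in G$ extending $t$. Let $G_N$ be the normal subgroup of those elements that extend an element of $N$ and fix $\bar C$ pointwise. It maps onto $N$, because $F$ and $\bar C$ are linearly disjoint over $C$. By Lemma \ref{adm}, a finite dimensional representation of $G$ over $\Q$ has virtually nilpotent image as soon as the image of $\Gal(\bar F/F)$ is finite.

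It is enough to prove the following assertion.
\begin{itemize}
\item[$(*)$] There is a $G$-invariant field $Z$, with $\bar C\subsetneq Z\subset\bar F$, such that $N$ acts on $Z\cap K$ through a virtually solvable group.
\end{itemize}
Indeed, a $G$-invariant field $Z$ is invariant under $\Gal(\bar F/F)$. So it is algebraic over $Z\cap F=\bigcup_jt^{-j}(Z\cap K)$, hence over $Z\cap K$. The algebraic closure $B'$ of $Z\cap K$ in $K$ is a finite extension. Under $(*)$, the image of $N$ in $\Aut(B')$ therefore has a subgroup of some finite index $i$ and derived length $\ell$. As $t$ normalizes $N$, the same holds on each $t^{-j}(B')$, with the same $i$ and $\ell$. The group $N$ has finitely many subgroups of index $i$, so it acts through a virtually solvable group on $C'=\bigcup_jt^{-j}(B')$. This field is the algebraic closure of $Z\cap F$ in $F$, and is $\Gamma$-invariant. The image of $\Gamma$ in $\Aut(C')$ is virtually solvable, hence virtually nilpotent. This contradicts the choice of $C$.

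If the fixed field of $G_N$ is larger than $\bar C$, it satisfies $(*)$. We assume from now on that it is $\bar C$.

\paragraph{Stable fields.} Until the end of the section, varieties are defined over $\bar C$, and \textit{model} means smooth projective model. A subfield of $\bar F$ is \textit{stable} if it is finitely generated over $\bar C$ and $G_N$-invariant. The field $L=K\bar C$ is stable, and so are composita of stable fields and their Galois closures over $L$. The group $G_N$ acts on each stable field $M$ through a finitely generated group, since $ML/L$ is finite. The union $\hat L$ of all stable fields is a $G$-invariant Galois extension of $L$. It contains the fields $\tau^{-j}(L)$. The degree $[L:\tau(L)]$ is the relative topological degree of $t$ over $B=K\cap C$, so $\hat L/L$ is infinite by (\ref{rel}).

The next proof uses the argument of Jouanolou, Ghys and Cantat on invariant hypersurfaces; see \cite{BMT18} for references.

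\begin{lemma}
\label{branch}
Let $Y$ be a model of a stable field $M$. Only finitely many prime divisors of $Y$ ramify in some stable finite extension of $M$.
\end{lemma}

\begin{proof}
Fix a finite symmetric generating set of the image of $G_N$ in $\mathrm{Bir}(Y)$, and let $E$ be the sum of the prime divisors contracted by a generator. If a prime divisor ramifies in a stable extension, so do all the valuations in its orbit. This orbit therefore contains only finitely many prime divisors of $Y$. It contains nothing else, unless it contains a component of $E$. So if the lemma fails, there are infinitely many finite orbits of prime divisors of $Y$. Let $D_1,D_2,\dots$ be their sums.

Every $\bar C$-linear combination of the $D_i$ with zero class in $H^1(Y,\Omega^1)$ is the residue of a rational $1$-form $\omega$ which is locally the sum of a regular form and of constant multiples of forms $d\varphi/\varphi$. These forms span a space of infinite dimension. For each generator $g$, the form $g^*\omega-\omega$ lies in the finite dimensional space $H^0(Y,\Omega^1(E))$. Hence the $G_N$-invariant rational $1$-forms span a $\bar C$-vector space of infinite dimension. Choose among them a maximal family that is linearly independent over $M$. Any invariant form is a combination of this finite family with invariant, hence constant, coefficients. This is absurd.
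\end{proof}

\begin{lemma}
\label{rc}
If all stable fields have rationally connected models, then $(*)$ holds.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.8]{PS16} and \cite{Bir21}, a finite group of birational transformations of a rationally connected variety has an abelian subgroup of index bounded in terms of the dimension. The group $\Gal(\hat L/L)$ is topologically finitely generated by Lemma \ref{branch}, so it has an open abelian subgroup. Choose a stable field $M\supset L$ with $\hat L/M$ abelian. This extension is infinite, and unramified over a dense open subset $U$ of a model of $M$.

Let $\Pi=M^\times/\bar C^\times$, a free abelian group. By Kummer theory, $\hat L/M$ corresponds to an infinite $G_N$-invariant subgroup $\Lambda\subset\Pi\otimes\Q/\Z$. Since $\Pic(U)$ is finitely generated, its torsion is finite. So a subgroup of finite index of $\Lambda$ lies in $\Pi_0\otimes\Q/\Z$, where $\Pi_0=\mathcal O(U)^\times/\bar C^\times$. The finitely generated saturated subgroups $\Pi_0\subset\Pi$ with this property are stable under intersection. The smallest one is $G_N$-invariant, and non-trivial because $\Lambda$ is infinite.

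Let $V$ be the set of elements of $\bar F^\times/\bar C^\times$ whose $G_N$-orbit generates a finitely generated group. It is a $G$-invariant $\Q$-vector space contained in $\hat L^\times/\bar C^\times$, and we have just seen that $V\neq0$. Suppose that $\varphi_1,\dots,\varphi_r\in V$ are linearly independent, and let $M'=M(\varphi_1,\dots,\varphi_r)$. Extracting $p$-th roots shows that $\Gal(\hat L/M')$ maps onto $(\Z/p\Z)^r$ for large primes $p$. So $r$ is at most the number of topological generators of the abelian group $\Gal(\hat L/M)$, and $V$ has finite dimension.

The group $\Gal(\bar F/F)$ has finite orbits on $V$, so $G$ acts on $V$ through a virtually nilpotent group. Let $Z=\bar C(V)$. The elements of $G_N$ acting trivially on $V$ multiply the generators of $Z$ by constants, and so commute on $Z$. Thus $Z$ satisfies $(*)$.
\end{proof}

For the remaining case we need Nakayama's decomposition \cite[Chapter III]{Nak04}. A pseudoeffective class $\alpha$ has a \textit{negative part} $N_\sigma(\alpha)$, an effective $\R$-divisor contained in every effective $\R$-divisor of class $\alpha$. The map $N_\sigma$ is subadditive and vanishes on the closed movable cone. If $\alpha$ is the class of a divisor and $A$ is ample, then $\alpha-N_\sigma(\alpha)$ is the limit of the classes of the moving parts of $|r(\alpha+\varepsilon A)|$ divided by $r$, as $r\to\infty$ and then $\varepsilon\to0$.

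\begin{lemma}
\label{nonrc}
If some stable field has a model that is not rationally connected, then $(*)$ holds.
\end{lemma}

\begin{proof}
For a stable field $M$, let $Z_M\subset M$ be the function field of the base of the maximal rationally connected fibration. It is algebraically closed in $M$, functorial in $M$ \cite[IV.5]{Kol96}, and its models are not uniruled \cite{GHS03}. Let $Z=\bigcup_MZ_M$. This field is $G$-invariant, larger than $\bar C$, and algebraically closed in $\hat L$. It is also invariant under $\Gal(\hat L/L)$, hence Galois over the stable field $L'=Z\cap L$.

Let $B'=Z\cap K$. We have seen that $Z$ is algebraic over $B'$. Since $B'$ is algebraically closed in $K$, we get $L'=B'\bar C$. Let $Y$ be a model of $L'$, of dimension $m\geq1$, and let $H$ now denote an ample divisor on $Y$. The degrees of $\tau^j$ on $Y$ are relative degrees of $t^j$ on $B'/B$, so (\ref{rel}) gives
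\begin{equation}
\label{decay}
\deg_{m-1}(\tau^j)/[L':\tau^j(L')]\longrightarrow0.
\end{equation}
Fix a field $M_0=Z_M$ containing $L'$. We call \textit{levels} the finite extensions of $M_0$ in $Z$. Their models are not uniruled, so have pseudoeffective canonical class \cite{BDPP13}.

\paragraph{Step 1.} We show that $K_{Y_1}\equiv N_\sigma(K_{Y_1})$ for every model $Y_1$ of a level.

Intersection numbers on models of a level are divided by the degree of this level over $L'$, and $H$ is pulled back to models dominating $Y$. By Lemma \ref{branch}, the prime divisors of $Y$ that ramify in $Z$ add up to a divisor $E$. The ramification formula gives, for every model $Y'$ of a level that dominates $Y$,
\[K_{Y'}\cdot H^{m-1}\leq\kappa:=(K_Y+E)\cdot H^{m-1}.\]
Suppose that $K_{Y_1}\not\equiv N_\sigma(K_{Y_1})$, and let $A$ be ample on $Y_1$. Resolving moving parts, we find $\delta>0$ with the following property: for every rational $\varepsilon>0$, there is a nef class $\xi$ on a modification of $Y_1$ such that $K_{Y_1}+\varepsilon A-\xi$ is pseudoeffective and $\xi\cdot A^{m-1}\geq\delta$.

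Fix $j$. Then $\tau^j$ induces a generically finite morphism $f$, semilinear over $\bar C$, from a model $Y'$ of a higher level to this modification. We may assume that $Y'$ dominates $Y$. Since $K_{Y'}-f^*K_{Y_1}$ is effective, we have $f^*\xi\cdot H^{m-1}\leq\kappa+1$ when $\varepsilon$ is small enough in terms of $j$. By Siu's inequality \cite[Theorem 2.2.15]{Laz04}, the class $c_1H-f^*\xi$ is pseudoeffective, where $c_1=m(\kappa+1)/H^m$. Intersecting with $(f^*A)^{m-1}$, we obtain
\[\delta\,[L':\tau^j(L')]\leq c_1\,H\cdot(f^*A)^{m-1}\leq c_2\deg_{m-1}(\tau^j).\]
Here $c_2$ does not depend on $j$, because on a modification of $Y_1$ a fixed multiple of $H$ exceeds $A$ by an effective class. This contradicts (\ref{decay}).

\paragraph{Step 2.} We construct a linear representation of $G$.

By Step 1, the numerical class of $K_{Y_1}$ contains a unique effective $\R$-divisor $R_{Y_1}$. By uniqueness, if $\pi:Y_2\to Y_1$ is a morphism between models of levels, then $R_{Y_2}$ is the sum of $\pi^*R_{Y_1}$ and the ramification divisor. Call a valuation of $Z$ \textit{good} if its restriction to each level is divisorial and is not a component of $R_{Y_1}$ for any model $Y_1$. It suffices to check this on all large enough levels, so the notion is preserved by all automorphisms of $Z$ that preserve $\bar C$.

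Let $M\subset Z$ be a finite extension of some $g(L')$, $g\in G$. Since $Z/M$ is Galois, the extensions to $Z$ of a valuation of $M$ are either all good or all not good, and we use the same word for the valuation itself. Let $Y_0$ be a model of $M_0$ dominating $Y$, and let $R=R_{Y_0}$. The good valuations of $M_0$ are the prime divisors of $Y_0$ that are not components of $R$ and do not ramify in $Z$. By Lemma \ref{branch}, only finitely many prime divisors are excluded. It follows that on any high enough model $Y_M$ of $M$, the good valuations are prime divisors, and all but finitely many prime divisors are good.

Let $W(M)$ be the quotient of the N\'eron--Severi space $N^1(Y_M)_\Q$ by the span of the prime divisors that are not good. It does not depend on $Y_M$. For $M\subset M'$, both pullback and pushforward descend to these quotients, so $W(M)\to W(M')$ is injective. The fields $g(L')$ form a directed family, since each lies in some $\tau^{-j}(L')$. The spaces $W(g(L'))$ all have the same dimension, so the transition maps identify them. Hence $G$ acts linearly on $W(L')$. The group $\Gal(\bar F/F)$ preserves $L'$ and has finite orbits on its divisorial valuations, so it has finite image. Thus $G$ acts on $W(L')$ through a virtually nilpotent group.

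\paragraph{Step 3.} We show that $G_N$ acts on $M_0\supset Z\cap K$ through a virtually solvable group.

The group $G_N$ permutes the prime divisors of $Y_0$ outside $R$. So it acts on the quotient $W_0$ of $N^1(Y_0)_\Q$ by the span of the components of $R$. The kernel of $W_0\to W(M_0)$ is spanned by finitely many divisors, which $G_N$ permutes. By Step 2, $G_N$ acts through a virtually solvable group on the preimage of $W(L')$ in $W_0$. Let $G_0$ be the kernel of this action. For $g\in G_0$ we have $g^*H\equiv H+D_g$ on $Y_0$, with $D_g$ supported on $R$, and this class is movable.

If the $D_g$ were unbounded, a limit of rescalings would give a non-zero $\R$-divisor $D$, supported on $R$, with class in the closed movable cone. For small $\varepsilon>0$ the divisor $R-\varepsilon D$ is effective, so
\[R=N_\sigma(R)\leq N_\sigma(R-\varepsilon D)+N_\sigma(\varepsilon D)\leq R-\varepsilon D.\]
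Then $D\leq0$, which is impossible for a non-zero pseudoeffective divisor. So the $D_g$ are bounded. Since $H$ is big and nef on $Y_0$, the image of $G_0$ in $\mathrm{Bir}(Y_0)$ has bounded degree. By Weil's regularization theorem (\cite{Wei55}, see also \cite[\S2]{Can14}), it lies in an algebraic group acting faithfully on a variety birational to $Y_0$. As $Y_0$ is not uniruled, this algebraic group contains neither $\mathbb G_a$ nor $\mathbb G_m$. Its identity component is therefore an abelian variety, and the image of $G_0$ is virtually abelian.
\end{proof}

Lemmas \ref{rc} and \ref{nonrc} complete the proof of Theorem \ref{aut}.

\section{Proof of the Theorems}
\label{secproof}

\paragraph{Choosing the tower.} Let $S\subset\End(K)$ be finitely generated, without independent pairs, and containing an element of large topological degree. Let $D$ be the largest topological degree of a generator. For $s\in S$, let $\phi_s$ be the affine function $x\mapsto\beta(s)+\theta(s)x$ on $\R_{\geq0}$. By Lemma \ref{mass}(a), $\phi_{gf}\leq\phi_f\circ\phi_g$. For $\mu$ large enough,
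\[S':=\{s\in S\;|\;\phi_s(\mu)<\mu\}\]
is thus a non-empty subsemigroup. If $t\in S'$, then $\phi_t$ is a contraction with fixed point smaller than $\mu$. So $t$ has large topological degree, and for every $g\in S$ we have $gt^i\in S'$ for large $i$.

The function $\beta$ is bounded on $S'$. We choose $t\in S'$ for which the degree considered in Lemma \ref{mass}(b) is maximal. An element $x\in S'\cup\{1\}$ maps the compositum attached to $t$ into the one attached to $xt$, and onto it by maximality. Hence
\begin{equation}
\label{max}
\text{every extension of $xt(K)$ of degree at most $D$ in $K$ lies in $x(K)$.}
\end{equation}
Let $F=\bigcup_jK_j$ be the inversive closure of $t$.

\begin{proof}[Proof of Theorem \ref{canc}]
Suppose that $S$ is cancellative and has no independent pair. By Ore's theorem, it embeds in a group $\Gamma=S^{-1}S$. This group acts faithfully on the direct limit $F'=\bigcup_{s\in S}s^{-1}(K)$. Since $S'$ generates $\Gamma$, we also have $\Gamma=S'^{-1}S'$. So $F'=t^{-1}(F')$ is the directed union of the fields $(xt)^{-1}(K)$, $x\in S'$. By (\ref{max}), every extension of $K$ of degree at most $D$ in $F'$ lies in $K_1$, and so every such extension of $K_j$ lies in $K_{j+1}$. Each $s^{-1}(K)$ is obtained from $K$ by successive extensions of degree at most $D$. Thus $F'=F$, and $\Gamma$ is virtually nilpotent by Theorem \ref{aut}.
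\end{proof}

To remove cancellativity, we need a finiteness result of Prokhorov and Shramov \cite{PS14}, which is unconditional by \cite{Bir21}. We recall the argument in order to display the uniformity. It plays the role of Levin's theorem on symmetries of Julia sets in \cite{BHPT24}.

\begin{lemma}
\label{finite}
If $k$ is finitely generated over $\Q$, the order of a finite group of birational transformations of a geometrically rationally connected $k$-variety of dimension $n$ is bounded in terms of $k$ and $n$.
\end{lemma}

\begin{proof}
By the equivariant minimal model program, the group acts on a Mori fiber space over a geometrically rationally connected base $T$. Its image in $\mathrm{Bir}(T)$ is bounded by induction on $n$. The kernel acts faithfully on a terminal Fano variety over $k(T)$. These varieties are bounded \cite{Bir21}, so a fixed pluri-anticanonical system embeds the kernel in $\mathrm{GL}_e(k(T))$ with $e$ bounded. Its traces lie in the number field of algebraic elements of $k$, and Schur's theorem bounds its order.
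\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S$ has no independent pair. We may assume that $k$ is finitely generated over $\Q$, and we choose $t$ and $F$ as above. Call a subfield of $K$ \textit{deep} if it contains $s(K)$ for some $s\in S$. Field homomorphisms are injective, so $S$ is left cancellative and $aS\cap bS\neq\varnothing$ for all $a,b\in S$. It follows that deep fields are stable under finite intersections, and under images and preimages by elements of $S$.

\paragraph{Step 1.} Let $\Phi$ be the group of automorphisms of $F$ that are the identity on some deep field. We show that it is finite, and derive a rigidity property.

Let $L$ be deep. The $L$-conjugates of $K_j$ that lie in $F$ generate a finite extension of $L$, invariant under $\Aut(F/L)$. This extension is contained in some $K_i\cong K$, so it is the function field of a geometrically rationally connected variety. By Lemma \ref{finite}, the order of $\Aut(F/L)$ is bounded independently of $L$. The directed union $\Phi$ of these groups is therefore finite. It contains $t^{-1}\Phi t$, so it is normalized by $t$. Hence the field $L_0=K\cap F^\Phi$ is deep, and $t(L_0)\subset L_0$.
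\begin{itemize}
\item[(A)] For every deep field $L$ there is $j$ such that any embedding $K_j\to F$ which is the identity on $L$ is the identity on $L_0$.
\end{itemize}
Indeed, for each $j$ there are finitely many $L$-embeddings $K_j\to F$. If (A) failed, a diagonal argument would give an $L$-embedding $F\to F$ that is not the identity on $L_0$. Since $F/L$ is algebraic, it would be an automorphism, hence an element of $\Phi$. This is absurd.

\paragraph{Step 2.} We prove a cancellation property.

Let $T_m=(S'\cup\{1\})t^m$. An element $y=y't^m$ of $T_m$ extends to an embedding $K_m\to K$. By (\ref{max}), for $i<m$, every extension of $y(K_i)$ of degree at most $D$ in $K$ lies in $y(K_{i+1})$. If $p\in S$ and $\ell$ is the word length of $t^jp$, then $K_j$ is obtained from $p(K)$ by $\ell$ successive extensions of degree at most $D$. This gives:
\begin{itemize}
\item[(B)] Let $p,q\in S$ and $j\geq0$. If $m$ is large enough, then all $x,y\in T_m$ with $xp=yq$ satisfy $x(K_j)\subset y(K_m)$. In particular $y^{-1}x$ defines an embedding $K_j\to F$.
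\end{itemize}
Combining (A) with the case $p=q$ of (B), we obtain:
\begin{itemize}
\item[(C)] For every deep field $L$ and all large $m$, two elements of $T_m$ that agree on $L$ agree on $L_0$.
\end{itemize}
Take $e$ so large that, for $L=t(L_0)$, (A) holds with $j=e$ and (C) holds for $m\geq e$. Let $L_1=t^e(L_0)$. Then:
\begin{itemize}
\item[(D)] Two elements $x,y\in S'$ that agree on some $t^i(L_0)$ agree on $L_1$. An embedding $\iota:K\to F$ that is the identity on some $t^i(L_0)$ is the identity on $L_1$.
\end{itemize}
To pass from $t^{i+1}(L_0)$ to $t^i(L_0)$ for $i\geq e$, apply (C) to $xt^i$ and $yt^i$ in the first case, and (A) to $t^{-i}\iota t^i:K_i\to F$ in the second.

\paragraph{Step 3.} We show that every $g\in S$ agrees on $L_1$ with an automorphism $\tilde g$ of $F$.

Suppose first that $g\in S'$. Let $m$ be large, and set $u=t^m$ and $v=gt^m$. Non-empty words in $u,v$ belong to $T_m$. Write $x\equiv y$ when $x$ and $y$ agree on $L_1$. For non-empty words $x,y$, the relation $xu\equiv yu$ implies $x\equiv y$ by (D). The relation $xv\equiv yv$ implies $xg\equiv yg$ by (D), and then $x\equiv y$ by (C) applied to $g(L_1)$.

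Since $u$ and $v$ are not independent, two distinct words have the same value. Neither is a suffix of the other, because $d(u),d(v)\geq2$. Multiply both on the left by $u$ and cancel their longest common suffix. We obtain non-empty words $x_m,y_m$ with $x_mu\equiv y_mv$, and (D) gives
\[x_m\equiv y_mg.\]
Choose $p\in S$ with $p(K)\subset L_1$, so that $x_mp=y_mgp$. By (B), for each $j$ the embeddings $y_m^{-1}x_m$ and $x_m^{-1}y_m$ are defined on $K_j$ for large $m$. They extend $g|_{L_1}$ and its inverse, so there are finitely many possibilities for their restrictions to $K_j$. Along a subsequence they converge to mutually inverse automorphisms of $F$. The first limit is $\tilde g$.

For an arbitrary $g\in S$, choose $i$ with $gt^i\in S'$. Then $g$ agrees on $t^i(L_1)$ with an automorphism $\tilde g$ of $F$. By (D) applied to $\tilde g^{-1}g$, they agree on $L_1$.

\paragraph{Step 4.} Say that an automorphism of $F$ \textit{lifts} $g\in S$ if it agrees with $g$ on a deep field. The lifts of $g$ form the coset $\tilde g\Phi$, so they all agree with $g$ on $L_1$. A product of lifts is a lift of the product. Since $\Phi$ is finite, (\ref{many}) shows that the semigroup of all lifts has no independent pair.

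Let $\Gamma$ be the group generated by $t$ and by lifts of the generators of $S$. It is admissible, hence virtually nilpotent by Theorem \ref{aut}, hence of polynomial growth. A product of at most $r$ generators of $S$ agrees on $L_1$ with an element of the ball of radius $r$ in $\Gamma$. At most $[K:L_1]$ endomorphisms of $K$ have a given restriction to $L_1$. Therefore $S$ has polynomial growth.
\end{proof}

\begin{remark}
The group in Theorem \ref{canc} need not be virtually abelian. Consider on $\Ps^3$ the monomial maps with matrices $2^jA$, where $j\geq0$ and $A$ ranges over the integral Heisenberg group.
\end{remark}

\begin{remark}
We have not answered the question of the introduction for semigroups with no element of large topological degree. Unlike that of \cite{Bea25}, our argument also gives no bound on the length of the independent pair that is uniform over generating sets.
\end{remark}

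\begin{thebibliography}{BHPT24}

\bibitem[BD01]{BD01}
J.-Y. Briend and J.~Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\Ps^k(\mathbb C)$}, Publ. Math. IH\'ES \textbf{93} (2001), 145--159.

\bibitem[BDPP13]{BDPP13}
S.~Boucksom, J.-P. Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[Bea25]{Bea25}
A.~Beaumont, \emph{A uniform Tits alternative for endomorphisms of the projective line}, 2025, arXiv:2504.14263, to appear in Algebra Number Theory.

\bibitem[BHPT24]{BHPT24}
J.~P. Bell, K.~Huang, W.~Peng, and T.~J. Tucker, \emph{A Tits alternative for endomorphisms of the projective line}, J. Eur. Math. Soc. \textbf{26} (2024), 4903--4922.

\bibitem[Bir21]{Bir21}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

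\bibitem[BMT18]{BMT18}
J.~Bell, R.~Moosa, and A.~Topaz, \emph{Invariant hypersurfaces}, 2018, arXiv:1812.08346.

\bibitem[BNS87]{BNS87}
R.~Bieri, W.~D. Neumann, and R.~Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem[Can14]{Can14}
S.~Cantat, \emph{Morphisms between Cremona groups, and characterization of rational varieties}, Compos. Math. \textbf{150} (2014), 1107--1124.

\bibitem[Dan20]{Dan20}
N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. \textbf{121} (2020), 1268--1310.

\bibitem[DN11]{DN11}
T.-C. Dinh and V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

\bibitem[DS05]{DS05}
T.-C. Dinh and N.~Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. \textbf{161} (2005), 1637--1644.

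\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[Gue05]{Gue05}
V.~Guedj, \emph{Ergodic properties of rational mappings with large topological degree}, Ann. of Math. \textbf{161} (2005), 1589--1607.

\bibitem[Hae21]{Hae21}
T.~Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, 2021, arXiv:2109.07891.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mil68]{Mil68}
J.~Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. \textbf{2} (1968), 447--449.

\bibitem[Nak04]{Nak04}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs, vol.~14, 2004.

\bibitem[OS95]{OS95}
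J.~Okni\'nski and A.~Salwa, \emph{Generalised Tits alternative for linear semigroups}, J. Pure Appl. Algebra \textbf{103} (1995), 211--220.

\bibitem[PS14]{PS14}
Yu. Prokhorov and C.~Shramov, \emph{Jordan property for groups of birational selfmaps}, Compos. Math. \textbf{150} (2014), 2054--2072.

\bibitem[PS16]{PS16}
Yu. Prokhorov and C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. \textbf{138} (2016), 403--418.

\bibitem[Wei55]{Wei55}
A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

\bibitem[Zha26]{Zha26}
Y.~Zhang, \emph{Measure rigidity for regular polynomial endomorphisms and applications}, 2026, arXiv:2608.23749.

\end{thebibliography}

\end{document}
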